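# Separation of time-scales in the Random Resistor cum Tunneling Network model: late switching and slow relaxation in the first-passage route

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the current relaxation in the Random Resistor cum Tunneling Network (RRTN) under lattice Kirchhoff's dynamics, started from zero internal voltages. Its regimes are marked by the first-passage time $\tau_B$, the time $\tau_t$ at which the tunneling bonds stop switching, and the steady-state time $\tau_s$. Finite-size extrapolation has suggested that $\tau_t/\tau_B$ and $\tau_s/\tau_B$ tend to constants, so that one time-scale governs the dynamics. We prove that both ratios diverge with the system size $L$, at least as $\log\log L$ and $\log L$ respectively. For weak tunneling bonds this holds throughout the conducting phase, which we show contains the simulated parameters.

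## I. Introduction

Many metal-insulator composites conduct even when their metallic part does not percolate, because carriers cross narrow gaps in a strong enough field. The RRTN model of Sen and Kar Gupta [1] describes this by adding tunneling bonds (t-bonds), which conduct above a voltage threshold, to a random network of ohmic bonds (o-bonds). Networks of such threshold elements go back to Roux and Herrmann [2].

After a voltage is switched on, the current relaxes non-exponentially while t-bonds keep switching. Once they stop, the network is effectively linear and a Debye tail follows. This was studied numerically in refs. [3,4], and ref. [4] introduced the time-scales $\tau_t$ and $\tau_s$.

Bhattacharya [5] considered the first-passage route, in which all internal voltages start at zero and the bulk current first appears at a time $\tau_B$. From sizes $L\le120$, the modes of $r_t=\tau_t/\tau_B$ and $r_s=\tau_s/\tau_B$ were extrapolated to $1.515$ and $27.78$. It was concluded that the three times are proportional in the thermodynamic limit.

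In this paper we prove that neither ratio has a finite limit. With probability tending to one,
$$r_t\ge c\log\log L,\qquad r_s\ge c\log L .$$
The first bound is not due to a few exceptional bonds: the number of t-bonds that switch this late is $L^{2-o(1)}$.

The bound on $\tau_s$ combines a monotonicity property of the dynamics with the logarithmic test function of Nash and Moser [6]. The bound on $\tau_t$ uses a local bond pattern that must switch when the current through it changes. We show that the relaxing current cannot avoid the copies of this pattern, by a counting argument in the spirit of Kesten's pattern theorem [7]. The auxiliary bound $\tau_B=O(L^2)$ adapts the usual analysis of coordinate descent [8].

## II. Model

The nodes are $x=(x_1,x_2)\in\{0,\dots,L\}^2$. Rows $0$ and $L$ are bars held at voltages $0$ and $V=EL$. The other nodes are *internal*, and the sides are free.

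Each bond is independently ohmic with probability $p=1-q$. As a contact convention, added here to the model of ref. [5], the horizontal bonds of rows $0,1,L-1,L$ are all ohmic. A node is *metallic* if it meets an o-bond, and *bare* otherwise. A non-ohmic bond between two metallic nodes is a t-bond, and the remaining bonds are insulators. The o-bonds and t-bonds together percolate above a threshold $p_{ct}$, numerically $0.181$ [1].

We set $g_o=1$ and $g_t=g$. At voltage difference $s$, a bond carries the continuous piecewise linear current of ref. [1]:
$$f(s)=s\ \text{ (o-bond)},\qquad f(s)=g\,\mathrm{sgn}(s)(|s|-v_g)_+\ \text{ (t-bond)},\qquad f(s)=0\ \text{ (insulator)}.$$
The *state* of a t-bond is its linear branch: inactive ($|s|<v_g$), or active in one of the two directions. We assume $v_g>0$ and $0<g<1/75$. The simulations [5] use $p=0.4$, $E=v_g=0.5$ and $g=0.01$.

Orient the bonds upward or rightward, and define the currents, the convex energy and the net inflow at a node by
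$$j_e=f_e(\nabla_ev),\qquad \mathcal E(v)=\sum_e\int_0^{\nabla_ev}f_e(s)\,ds,\qquad \rho_x=\sum_{y\sim x}f_{xy}(v_y-v_x)=-\frac{\partial\mathcal E}{\partial v_x}.$$
Norms are Euclidean. The norm $\|\rho\|$ runs over internal nodes, and $\|j\|_B$ over the bonds in $B$. We use repeatedly
$$\sum_x\psi_x\rho_x=-\sum_ej_e\nabla_e\psi,\qquad (f(s)-f(s'))(s-s')\ge(f(s)-f(s'))^2,\tag{1}$$
$$\|j\|^2\le2\mathcal E\le\sum_ej_e\nabla_ev,\qquad |\nabla_ev|\le v_g\mathbf 1_{\{e\text{ is a t-bond}\}}+|j_e|/g,\tag{2}$$
the last on o-bonds and t-bonds only.

The letters $c,C$ denote positive constants depending only on $p,E,g,v_g$. "With high probability" (w.h.p.) refers to $L\to\infty$.

Steady states minimise $\mathcal E$. We call $(p,E)$ *conducting* if $\min\mathcal E\ge cL^2$ w.h.p. By (2), the steady current $I$ obeys $I^2/2\le2\min\mathcal E\le VI$. So conducting means exactly that $I\ge cL$ w.h.p.

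## III. Kirchhoff's Dynamics

All internal voltages start at zero. In one time step, or scan, the internal metallic nodes are visited in a fixed order $\prec$. Each receives the Gauss-Seidel correction
$$v_x\to v_x+\delta_x,\qquad \delta_x=\frac{\rho_x}{\sum_{y\sim x}g_{xy}},\tag{3}$$
computed from the latest voltages. Here $g_{xy}$ is $1$ for an o-bond and $0$ for an insulator. For a t-bond we allow, at each update, any value in $[f(s)/s,\,g]$. This covers the chord conductance, the constant $g$, and the rule "$g$ if active, $0$ otherwise".

We write $\delta(t)$ for the corrections in scan $t$, and $v(t),j(t),\rho(t),\mathcal E(t)$ for the values after it. Let $I_{\rm in}$ and $I_{\rm out}$ be the currents at the upper and lower bars. Their difference $M=I_{\rm in}-I_{\rm out}$ is the sum of $\rho_x$ over internal nodes. For given tolerances $\epsilon_B,\epsilon_s>0$:

- $\tau_B$ is the first time at which $I_{\rm out}>\epsilon_B$;
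- $\tau_t$ is the last time at which a t-bond changes state ($\infty$ if there is no last time);
- $\tau_s$ is the first time at which $|M|\le\epsilon_s$.

The simulations estimate $\tau_t$ from the *number* of active t-bonds, which misses changes that leave this number unaltered. We use the states themselves, since the network is linear only when they are frozen.

Rule (3) can overshoot when a t-bond switches on. The voltages are nevertheless monotone in time. Call $(x,y)$ an *ohmic pair* if $x\prec y$ are internal nodes joined by an o-bond. By the contact convention, every internal metallic node belongs to such a pair.

**Lemma 1.** *At all times $0\le v\le V$ and $\delta\ge0$. Every ohmic pair has $\delta_y(t)\ge\delta_x(t)/5$, and at internal nodes*
$$|\rho_x(t)|\le3g\,\delta_x(t)+\sum_{y\sim x}\delta_y(t).\tag{4}$$
*If $\psi\ge0$ vanishes on the bars and $\psi_y\le20\psi_x$ for every ohmic pair, then*
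$$\sum_x\psi_x\rho_x(t)\ge\Big(\frac1{25}-3g\Big)\sum_x\psi_x\delta_x(t).\tag{5}$$

*Proof.* Since $g_{xy}\ge f(s)/s$, the new $v_x$ is a convex combination of existing voltages. Hence $0\le v\le V$. Just after the update of $x$, the o-bond terms cancel and at most three t-bond terms remain, so $|\rho_x|\le3g|\delta_x|$.

We show by induction over single updates that each correction at $x$ is nonnegative and at least $1/5$ of the latest correction $\delta_y$ at any internal ohmic neighbour $y$. Corrections not yet made count as zero, and initially $\rho_x\ge0$.

Let $\delta_x^{\rm old}$ be the previous correction at $x$. Since then each neighbour has risen or stayed fixed, and $\delta_y\ge\delta_x^{\rm old}/5$ by induction. So just before the new update,
$$\rho_x\ge\delta_y-3g\,\delta_x^{\rm old}\ge(1-15g)\delta_y\ge\tfrac45\delta_y .$$
The denominator in (3) is at most $4$, which closes the induction.

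The same bookkeeping at the end of a scan gives (4), and also
$$\rho_x(t)\ge\sum_{y:\,(x,y)\text{ ohmic pair}}\delta_y(t)-3g\,\delta_x(t).$$
Each ohmic pair satisfies $\psi_x\delta_x+\psi_y\delta_y\le25\,\psi_x\delta_y$. Summing gives (5). ∎

In particular $M(t)$ is nonnegative and nonincreasing.

**Lemma 2.** *For $t\ge L^2$ we have $\mathcal E(t)\le CL^2$. Moreover $\sum_{t>L^2}\|\rho(t)\|^2\le CL^2$.*

*Proof.* An update at a node with $n\ge1$ o-bonds lowers $\mathcal E$ by at least $\rho_x\delta_x-\frac12(n+3g)\delta_x^2\ge\delta_x^2/4$. With (4),
$$\mathcal E(t-1)-\mathcal E(t)\ge\|\rho(t)\|^2/100.\tag{6}$$
Let $e_t$ be $\mathcal E(t)$ minus the energy of the profile $Ex_2$, which is $O(L^2)$. Convexity and $0\le v\le V$ give $e_t\le CL^2\|\rho(t)\|$. Hence $e_{t-1}\ge e_t+c\,(e_t)_+^2/L^4$.

Since $e_0\le CL^3$, induction gives $e_t\le AL^4/(t+1)$ for a large constant $A\ge2/c$. This proves the first claim, and summing (6) proves the second. ∎

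## IV. Results and Discussions

**Theorem.** *Fix $p_{ct}<p<1$, $E>0$, $\epsilon_B>0$ and $0<\kappa\le1/5$. W.h.p. the following hold, for every scanning order and every allowed choice of the denominators in (3).*

*(a) $\tau_s\ge cL^2\log(L/\epsilon_s)$ for all $0<\epsilon_s\le1$.*

*(b) More than $L^{2-\kappa}$ distinct t-bonds change state after time $cL^2\log\log L$.*

*(c) If $(p,E)$ is conducting, then $r_t\ge c\log\log L$ and, for $\epsilon_s\le 1$, $r_s\ge c\log(L/\epsilon_s)$.*

*Part (c) applies to every such $p$ when $E$ is large, and to $p=0.4$ whenever $E\ge0.91\,v_g$.*

We first construct conducting paths and bound $\tau_B$. We then treat the approach to the steady state and the late switching, and finally compare the three times.

### A. Conducting paths and the first passage of current

Regard the sample, before the contacts are added, as part of an infinite random lattice. Let $G$ be the graph of its o-bonds and t-bonds. A *hole* is a cluster of bare nodes, with diagonal neighbours counted as adjacent.

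We use van den Berg's sharpness theorem [9, Theorem 2.2]. It covers two-valued fields on $\mathbb Z^2$ that are increasing finite-range functions of independent Bernoulli variables and have the lattice symmetries. For the field of metallic nodes, it says that hole sizes have an exponential tail when $p>p_{ct}$, and that infinite holes occur when $p<p_{ct}$.

For a hole $K$, the open $2\times2$ squares centred at its nodes form a face of $G$. Let $\partial K$ be the closed walk around the outside of this face. For $p>p_{ct}$, only finitely many such walks surround any point. Thus $G$ has a unique infinite component $\mathcal C$, whose faces are unit squares or regions enclosed by some $\partial K$. The diameters of the faces of $\mathcal C$ touching a given node have an exponential tail.

Put $\phi_x=\min(x_2,L-x_2)/L$.

**Lemma 3.** *Let $p>p_{ct}$.*

*(i) W.h.p., $\sum_x\phi_x^2v_x(t)\ge cL^3$ for all $t\ge L^2$.*

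*(ii) There is $\mu(p)<\infty$ such that $(p,E)$ is conducting for $E>\mu(p)v_g$.*

*(iii) We have $p_{ct}<0.4$ and $\mu(0.4)<0.91$.*

*Proof.* Call a bare node an *entry* if the node below it is metallic. From a node of $\mathcal C$, walk up its column. If the next node is an entry of a hole $K$, the present node lies on $\partial K$, since it is connected to infinity. Follow $\partial K$ to the node just above the highest node of $K$ in this column, giving each of the two arcs weight $1/2$. Then continue upward.

If at most one such walk is started in each column, the total weight on a bond $e$ is at most
$$n_e=\mathbf 1_{\{e\text{ is a vertical bond of }G\}}+\tfrac12\sum_{z\text{ entry}}\#\{\text{passages of }\partial K(z)\text{ through }e\},$$
where $K(z)$ is the hole containing $z$. These weights are stationary and ergodic, with all moments finite.

Use only the middle third of the columns, and extend $v$ by $V$ above the sample and by $0$ below it. W.h.p. every face meeting both these columns and the strip $0\le x_2\le L$ has diameter below $\log^2L$. The walks then cross the strip inside the sample, and
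$$\sum_{\text{starting nodes }x}(V-v_x)\le\sum_{e\text{ visited}}n_e|\nabla_ev|.\tag{7}$$

(i) Apply (7) to the nodes of $\mathcal C$ in each row between heights $(1-2\beta)L$ and $(1-\beta)L$. By the ergodic theorem, w.h.p. there are at least $c\beta L^2$ such nodes in all, and $\sum n_e^2\le C\beta L^2$ over the sample bonds visited. Lemma 2, (2) and the Cauchy-Schwarz inequality bound the sum of $V-v_x$ over these nodes by $C\beta^{3/2}L^3$. For a small fixed $\beta$, the sum of $v_x$ is therefore at least $cL^3$. On these nodes $\phi\ge\beta$.

(ii) Let $\mu$ be the mean weight on t-bonds per lattice site. Start one walk below the sample in each middle column. By (7), (2) and the ergodic theorem, w.h.p. every $v$ with the given bar values satisfies
$$EL^2/3\le(\mu v_g+o(1))L^2/3+CL\|j\|.$$
If $E>\mu v_g$, this gives $2\mathcal E\ge\|j\|^2\ge cL^2$.

(iii) Making a t-bond ohmic does not change the set of metallic nodes. So, given this set, each bond of $G$ is a t-bond with probability at most $q$. A node is an entry with probability $q^4(1-q^3)$. Hence
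$$\mu\le q(1-q^3)^2+q^5(1-q^3)\,\mathbb E\big[\,|\partial K(0)|/2\;\big|\;0\text{ is an entry}\big].\tag{8}$$

We have $|\partial K|\le4n_\square-2n_b$, where $n_\square$ and $n_b$ count the unit squares and bonds touching $K$. For a single node this is $8$. Add the other nodes in order of their graph distance from $0$ within $K$. A node that brings $k\in\{1,2,3\}$ new squares brings at least $k+1$ new bonds. So the bound grows by at most $2$ for a node reached by a straight step ($k\le2$), and by at most $4$ for a diagonal step ($k\le3$).

On a shortest path, nonconsecutive nodes are not adjacent. A straight step therefore has at most one straight and two diagonal continuations. A diagonal step has at most two straight and three diagonal continuations. The two kinds of step multiply the probability that the path is bare by $q^3$ and $q^4$. Since $2q^3+3q^4<1$ for $q\le0.62$, holes are finite there, and $p_{ct}\le0.38$.

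By Harris' inequality, requiring the node below $0$ to be metallic only lowers these probabilities. It also leaves three straight first steps. At $q=0.6$, the numbers $a=3.1$ and $b=5.5$ satisfy
$$a\ge1+q^3a+2q^4b,\qquad b\ge2+2q^3a+3q^4b .$$
They therefore bound the expected contribution to $|\partial K|/2$ of a straight and a diagonal step, each with all its continuations. The expectation in (8) is at most $4+3q^3a+4q^4b=8.86$. Thus $\mu\le0.3688+0.5402<0.91$. ∎

In the conducting case, (1) with $\psi=V-v$ and (2) give
$$cL^2\le2\mathcal E(t)\le\sum_{x\text{ internal}}\rho_x(V-v_x)+VI_{\rm out}\le CL^2\|\rho(t)\|+VI_{\rm out}(t).$$
By Lemma 2, some $t\le(A+1)L^2$ has $\|\rho(t)\|^2\le C/A$. For a large constant $A$ this forces $I_{\rm out}(t)\ge cL$. Hence
$$\tau_B\le CL^2\quad\text{w.h.p.}\tag{9}$$

### B. Regimes of relaxation: the approach to the steady state

**Lemma 4.** *W.h.p., for all $t\ge L^2$, both $M(t)$ and $\sum_x\phi_x^2\rho_x(t)$ are at least $cL\,e^{-Ct/L^2}$.*

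*Proof.* Put $Q=\sum_x\phi_x^2\delta_x(t)$. Adjacent internal nodes have $\phi_y\le2\phi_x$, so by (5) both quantities are at least $cQ$.

Take any $\eta>Q$. For $0\le s\le t$, set
$$u(s)=\eta+v(t)-v(s)\ge\eta,\qquad \psi=\phi^2/u(s).$$
With secant slopes $a_{xy}=a_{yx}\in[0,1]$ of $f_{xy}$, we have $\rho_x(s)-\rho_x(t)=\sum_ya_{xy}(u_x-u_y)$. The elementary inequality of Picone,
$$(u_x-u_y)\Big(\frac{\phi_x^2}{u_x}-\frac{\phi_y^2}{u_y}\Big)\le(\phi_x-\phi_y)^2,$$
together with (4) gives
$$\sum_x\psi_x\rho_x(s)\le\|\nabla\phi\|^2+\frac1\eta\sum_x\phi_x^2|\rho_x(t)|\le C .$$

For an ohmic pair, Lemma 1 gives $u_y\ge u_x/5$, so $\psi_y\le20\psi_x$. Thus (5) applies, and for $s\ge1$,
$$\sum_x\phi_x^2\log\frac{u_x(s-1)}{u_x(s)}\le\sum_x\psi_x\delta_x(s)\le C .$$
Sum over $s$ and use the concavity of the logarithm:
$$Ct\ge\sum_x\phi_x^2\log\Big(1+\frac{v_x(t)}\eta\Big)\ge\frac{\log(1+V/\eta)}V\sum_x\phi_x^2v_x(t).$$
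Lemma 3(i) now yields $\eta\ge Ve^{-Ct/L^2}$. Let $\eta\downarrow Q$. ∎

Since $M$ is nonincreasing, part (a) follows.

### C. Regimes of relaxation: late switching of the t-bonds

Let $H$ be an even integer nearest to $(\log L)^{1/6}$, and put
$$W=H^4,\qquad R=H^{1/10},\qquad \Gamma=R^8H^2W .$$
All these scales diverge and are $L^{o(1)}$. Note that $\sqrt\Gamma=W/R^6$ and $\Gamma/H^3=W/R^2$.

For a position $z\in\mathbb Z^2$, define the block $B_z=z+[0,W]\times[0,H]$ and its neighbourhood $N_z=z+[-2W,2W]^2$. Let $F_z(j)$ be the sum of $j$ over the $W$ vertical bonds with lower ends $z+(i,0)$, $0\le i<W$.

**The pattern.** We say that $B_z$ carries a *ladder* if its o-bonds are exactly the following.

- Its top and bottom rows are ohmic.
- The vertical *rungs* at offsets $0,H,2H,\dots,W$ are ohmic. They cut the block into square cells.
- Each cell, with local coordinates $[0,H]^2$, contains a fixed self-avoiding *detector* path from $(0,2)$ to $(0,4)$ through its interior. The path runs along even rows and even columns and has length $2k$, with $H^2/5\le k\le H^2$. Every second bond of it is ohmic.

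For large $H$, such a path is obtained by going right along row $2$, up column $H-2$, and zigzagging down through the even rows. The $k$ non-ohmic bonds of the path are t-bonds. All other interior nodes of the cell are bare, so the detector touches the rest of the network only at its ends.

The ladder has probability $\varpi\ge e^{-CHW}=L^{-o(1)}$.

**Lemma 5.** *Suppose that $B_z$ consists of internal nodes and carries a ladder, and that none of its t-bonds changes state during $[t_1,t_2]$. Suppose also that, for $a=1,2$,*
$$\sum_{x\in B_z}|\rho_x(t_a)|\le H^{-2},\qquad \|j(t_a)\|_{B_z}^2\le2\Gamma .$$
*Then $|F_z(j(t_1)-j(t_2))|\le CW/R^2$.*

*Proof.* Only the lowest bonds of the rungs contribute. The leftmost rung contributes $O(\sqrt\Gamma)$.

For any other contributing rung, let $i_a$ be the current in its lowest bond at time $t_a$. Its bonds outside heights $[2,4]$ all carry $i_a+O(H^{-2})$. Call it *overloaded* if $\max_a|i_a|\ge kv_g/4$. At the maximising time such a rung adds at least $cHi_a^2\ge cH^3|i_a|$ to $\|j(t_a)\|_{B_z}^2$. So the overloaded rungs contribute at most $C\Gamma/H^3$ in total.

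Now take a rung that is not overloaded. At each of the two times, the currents along its detector differ from one another by at most $H^{-2}$. If they were all nonzero with one sign, the voltage between the detector's ends would exceed $kv_g$. The two rung bonds in parallel with it would then carry at least $kv_g/2-H^{-2}$ in the same direction, and the rung would be overloaded. Hence all detector currents have modulus at most $H^{-2}$, and the voltage between the ends is $2i_a+O(H^{-2})$.

We bound the change of this voltage from $t_1$ to $t_2$ by summing along the detector. Each o-bond and each active t-bond contributes $O(H^{-2})$, which gives $O(1)$ in total. The first and last inactive bonds, if any, contribute at most $2v_g$ each.

The nodes between those two bonds form a union $S$ of ohmic clusters, with $\sum_{x\in S}\rho_x(t)=0$ throughout $[t_1,t_2]$. By (5) with $\psi=\mathbf 1_S$, their voltages do not move. So the other inactive bonds contribute nothing.

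Thus $|i_1-i_2|\le C$, and these rungs contribute at most $CW/H$. ∎

The currents depend on where the ladders are, so it remains to show that the change of current does not avoid them.

**Proof of part (b).**

*Step 1: two late times.* Let $T=c_0\log\log L$. By Lemma 2, choose $t_1\in(TL^2,(T+1)L^2]$ with $\|\rho(t_1)\|\le C$, and $t_2>t_1$ with $\|\rho(t_2)\|\le1/L$. If $c_0$ is small enough, Lemma 4 and (1) give, w.h.p.,
$$\Big|\sum_e\big(j_e(t_1)-j_e(t_2)\big)\nabla_e(\phi^2)\Big|\ge10L/R.\tag{10}$$

*Step 2: reduction to few static problems.* Let $\ell=\lfloor L^{1/4}\rfloor$. Let $P$ consist of the nodes that have a coordinate divisible by $\ell$ or lie within distance $2$ of the sample boundary. Then $|P|\le CL^{7/4}$.

For a bond configuration $\omega$ and data $U:P\to\{0,1,\dots,\lfloor V\rfloor\}$, minimise $\mathcal E(w)$ subject to $w=U$ on $P$. The resulting currents $J(\omega,U)$ are unique by (1), and they obey Kirchhoff's law off $P$. The number of pairs $(U_1,U_2)$ is at most $\exp(CL^{7/4}\log L)$.

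Choose $U_a=\lfloor v(t_a)\rfloor$ on $P$, and write $J_a=J(\omega,U_a)$. We claim that
$$\|j(t_a)-J_a\|^2\le CL^{7/4}.\tag{11}$$

Put $d=j(t_a)-J_a$, $\zeta=(v(t_a)-U_a)\mathbf 1_P$ and $u=v(t_a)-w-\zeta$. Then $u$ vanishes on $P$. On components not meeting $P$ we have $v=0$ and may take $w=0$. Every other node is joined to $P$ by a path of at most $\ell^2$ o-bonds and t-bonds inside its own grid square. Summing along these paths and using (2) gives $\|u\|\le C\ell^2(L+\|d\|)$. By (1),
$$\|d\|^2\le\|\rho(t_a)\|\,\|u\|+\|d\|\,\|\nabla\zeta\|\le CL^{1/2}(L+\|d\|)+CL^{7/8}\|d\|,$$
which proves (11). In particular $\|J_a\|\le CL$.

*Step 3: many good positions.* Call $z$ *admissible* if $N_z$ lies in the sample and avoids $P$. Call an admissible $z$ *good* if:

1. $|F_z(J_1-J_2)|\ge2W/R$;
2. all faces of $\mathcal C$ within distance $1$ of $B_z$ have diameter at most $R$;
3. $\sum_e(1+J_{1,e}^2+J_{2,e}^2)\le R^3HW$, summed over the bonds within distance $R+2$ of $B_z$.

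By (11) and $\|\nabla(\phi^2)\|\le C$, the bound (10) holds for $J_1-J_2$ with $9$ in place of $10$. The gradient of $\phi^2$ is vertical, constant along rows, and at most $1/L$ in modulus. Extending the currents by zero outside the sample, we obtain
$$\sum_z|F_z(J_1-J_2)|\ge9WL^2/R,\qquad \sum_zF_z(J_1-J_2)^2\le CW^2L^2 .$$
At most $2L^2$ terms are nonzero, so those violating condition 1 add at most $4WL^2/R$ to the first sum. By Cauchy-Schwarz, at least $cL^2/R^2$ positions satisfy condition 1.

Of these, at most $CW^2|P|$ are inadmissible, and at most $CL^2/R^3$ violate condition 3. Condition 2 fails at a given position with probability at most $CHWe^{-cR}=o(R^{-3})$. By Markov's inequality, w.h.p. it fails at no more than $L^2/R^3$ positions. So w.h.p. there are at least $cL^2/R^2$ good positions.

Put $m=\lceil L^{9/5}\rceil$. The number of ordered $m$-tuples of good positions with disjoint neighbourhoods is then at least
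$$(cL^2/R^2-CmW^2)^m\ge(L^2/R^3)^m.\tag{12}$$

*Step 4: inserting ladders changes the currents little.* Take such a tuple. Overwrite its blocks with ladders to get a configuration $\omega'$, and set $J_a'=J(\omega',U_a)$. We claim that
$$\|J_a-J_a'\|^2\le Cm\Gamma/R.\tag{13}$$

Drop the index $a$, and let $w,w'$ be the two minimisers. Let $D$ consist of the bonds inside the chosen blocks and the formerly insulating bonds leaving them. Every other bond keeps its type.

The nodes inside a face in condition 2 are not connected to $P$ in $\omega$. We may therefore take $w$ there to equal its value at one node of the face's boundary. That boundary is connected and has at most $CR^2$ bonds. So for $e\in D$, the quantity $|\nabla_ew|^2$ is at most $CR^2$ times the sum of $|\nabla w|^2$ over the bonds of $\mathcal C$ within distance $R$ of $e$. Condition 3 and (2) give
$$\|\nabla w\|_D^2\le CmR^7HW.\tag{14}$$

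Define $\tilde w$ by keeping $w'$ except in the interiors of the new cells, where we interpolate from the cell boundary. Explicitly, add the horizontal and vertical linear interpolations and subtract the bilinear interpolation of the corners. The sum of squared gradients in a cell is then at most $CH$ times that on its boundary. Cell boundaries are ohmic in $\omega'$, so each chosen block has
$$\|\nabla\tilde w\|_{B_z}^2\le CH\|J'\|_{B_z}^2 .$$

Kirchhoff's law gives $\sum J\,\nabla(w-\tilde w)=0$ and $\sum J'\,\nabla(w-w')=0$. Subtract these and use (1):
$$\|J-J'\|_{D^c}^2+\|J\|_D^2+\|J'\|_D^2\le\sum_{e\in D}\big(J_e\nabla_e\tilde w+J'_e\nabla_ew\big)\le C\sqrt H\,\|\nabla w\|_D\|J'\|_D .$$
The last step uses $|J|\le|\nabla w|$, and $J=0$ on the bonds of $D$ that leave the blocks. Hence $\|J-J'\|^2\le CH\|\nabla w\|_D^2$, and (14) gives (13).

*Step 5: most inserted ladders carry the change of current.* For any configuration $\omega'$ and data $(U_1,U_2)$, call an admissible $z$ *lit* if $B_z$ carries a ladder and
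$$|F_z(J_1'-J_2')|\ge W/R,\qquad \|J_a'\|_{B_z}^2\le\Gamma\quad(a=1,2).$$

By (13), at least half of the chosen positions have $\sum_a\|J_a-J_a'\|_{N_z}^2\le\Gamma/4$. In $N_z$ the flow $J_a-J_a'$ is divergence-free. So $F_z(J_a-J_a')$ is the difference of its stream function at two sites of the dual grid.

Effective resistances in a square grid of side $4W$ are $O(\log W)$ [10]. At these positions, therefore,
$$|F_z(J_a-J_a')|\le C\sqrt{\Gamma\log W}=o(W/R).$$
With conditions 1 and 3, this shows that at least $m/2$ of the chosen positions are lit in $\omega'$.

*Step 6: few switchings imply few lit positions.* Suppose that, in the dynamics on $\omega$, at most $L^{2-\kappa}$ t-bonds change state after $t_1$.

Discard every position whose block meets a chosen block or contains one of these t-bonds. Discard also those for which, for some $a$,
$$\|j(t_a)-J_a'\|_{B_z}>1\quad\text{or}\quad\sum_{x\in B_z}|\rho_x(t_a)|>H^{-2}.$$
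By (11), (13) and $\|\rho(t_a)\|\le C$, the number discarded is at most
$$L^{o(1)}\big(m+L^{2-\kappa}+L^{7/4}\big)\le L^{2-\kappa/2}.$$

A remaining position that is lit in $\omega'$ would already carry a ladder in $\omega$ and satisfy the hypotheses of Lemma 5. It would also have $|F_z(j(t_1)-j(t_2))|\ge W/R-2\sqrt W$, contradicting that lemma. So $\omega'$ has at most $L^{2-\kappa/2}$ lit positions.

*Step 7: counting.* Now fix deterministic data $(U_1,U_2)$. Let $\mathbf z$ be an $m$-tuple of admissible positions with disjoint neighbourhoods. Let $\mathcal A_{\mathbf z}$ be the set of configurations that have at most $L^{2-\kappa/2}$ lit positions, among them at least half the entries of $\mathbf z$.

There are at most $L^2$ admissible positions, so a given configuration lies in $\mathcal A_{\mathbf z}$ for at most $2^mL^{(2-\kappa/4)m}$ tuples. Write $\omega^{\mathbf z}$ for $\omega$ with ladders inserted at $\mathbf z$. Its law is that of $\omega$ conditioned on an event of probability $\varpi^m$. Hence
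$$\mathbb E\,\#\{\mathbf z:\omega^{\mathbf z}\in\mathcal A_{\mathbf z}\}\le\varpi^{-m}\sum_{\mathbf z}\mathbb P(\mathcal A_{\mathbf z})\le\big(2\varpi^{-1}L^{2-\kappa/4}\big)^m .$$
The probability that this count reaches $(L^2/R^3)^m$ is therefore at most
$$\big(2R^3\varpi^{-1}L^{-\kappa/4}\big)^m\le e^{-m}.$$

Since $m\gg L^{7/4}\log L$, w.h.p. the count stays below $(L^2/R^3)^m$ for *all* pairs $(U_1,U_2)$ at once. But under the supposition of Step 6, every tuple in (12) is counted for the pair chosen in Step 2. That supposition therefore fails w.h.p., which proves (b). ∎

### D. Correlation among the time-scales $\tau_B$, $\tau_t$ and $\tau_s$

Part (b) gives $\tau_t\ge cL^2\log\log L$. Dividing this and (a) by the bound (9) proves (c). The last sentence of the Theorem follows from Lemma 3(ii) and (iii). ∎

In particular, at $p=0.4$, $E=v_g=0.5$ and $g=0.01$,
$$\mathbb P(r_t\le A)\to0\quad\text{and}\quad\mathbb P(r_s\le A)\to0\qquad\text{for every fixed }A .$$
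The histograms of both ratios eventually leave every bounded interval. This is compatible with the data of ref. [5], since the bounds are asymptotic and grow very slowly. What fails is the extrapolation $r(L)=1/(a-b/L)$, which assumes a regular dependence on $1/L$. Similarly, (9) shows that the fitted growth $L^{2.3}$ cannot persist for the typical first-passage time.

## V. Conclusion

In the first-passage route of a conducting RRTN, the current appears within $O(L^2)$ scans. The t-bonds keep switching for at least $cL^2\log\log L$ scans, and the input and output currents need at least $cL^2\log L$ scans to agree within a fixed tolerance. The three time-scales are therefore not proportional in the thermodynamic limit.

We have proved lower bounds only. The exact orders of $\tau_t$ and $\tau_s$, and the behaviour of their ratio, remain open.
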